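\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage,enumerate,titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bD}{\mathbb D}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\cube}{\square}
\newcommand{\mO}{\mathcal O}
\newcommand{\mL}{\mathcal L}
\newcommand{\mP}{\mathcal P}
\newcommand{\mT}{\mathcal T}
\newcommand{\N}{\mathrm N}
\newcommand{\Nc}{\mathrm N^{\mathrm c}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Map}{\mathrm{Map}}
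\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}

\title{\textsc{The Three Families of Oriented Polytopes\\ and Their Segal Conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gepner and Heine present $(\infty,\infty)$-categories as presheaves on any dense family of oriented polytopes, subject to a boundary condition, a top cell condition and a globular condition. We prove that there are exactly three families of oriented polytopes: the orientals, the antiorientals and the oriented cubes. We then show that for every family a single binary condition, the gluing of two adjacent facets, characterizes the nerves. For the cubes the boundary condition alone suffices, and so does one pullback square in each of infinitely many dimensions. For the orientals neither the top cell condition nor the globular condition can simply be omitted.
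\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Oriented polytopes}
Street's orientals $\bDelta^n$ \cite{Street} and the Gray tensor powers $\cube^n$ of the arrow are convex polytopes whose faces are directed, so that each face is a cell from one half of its boundary to the other. Gepner and Heine \cite{GH} abstract from these examples the notion of a \emph{family of oriented polytopes}. This is a sequence $\mO=\{\mO^n\}_{n\geq0}$ of strong Steiner $\infty$-categories, in which $\mO^n$ has the cell structure of an $n$-dimensional convex polytope and each of its $m$-faces is a copy of $\mO^m$. We regard $\mO$ as a full subcategory of the category $\infty\Cat$ of $(\infty,\infty)$-categories.

\subsection{The oriented Street--Roberts conjecture}
The main theorem of \cite{GH}, Theorem 1.5.1, concerns families for which the nerve $\N:\infty\Cat\to\mP(\mO)$ is fully faithful. It identifies the nerves with the presheaves of spaces that are local for three kinds of maps:
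\begin{enumerate}[(1)]
\item the \emph{boundary decomposition} of $\N(\partial\mO^n)$ into the proper faces of $\mO^n$;
\item the \emph{top cell decomposition} $\N(\bD^n)\amalg_{\partial\N(\bD^n)}\N(\partial\mO^n)\to\N(\mO^n)$, where $\partial\N(\bD^n)$ is glued from the nerves of the lower disks;
\item the \emph{globular decomposition} of each object of Joyal's category $\Theta$ into disks.
\end{enumerate}
This leaves two questions. The first is which families exist. The second is whether the polytopes themselves account for composition: condition (3) imposes the whole Segal condition of the $\Theta$-space model, and makes no reference to faces. We answer both.

\subsection{Main results}

\begin{theorem}[Theorem \ref{classification}]
Up to isomorphism there are exactly three families of oriented polytopes: the orientals, the antiorientals and the oriented cubes.
\end{theorem}

For a subcomplex $K\subset\mO^n$ let $\Nc(K)\subset\N(K)$ be the union of the nerves of the faces of $K$. A map into a face factors through a least face, so this union is also the colimit of these nerves. We say that a presheaf \emph{glues $K$} if it is local for $\Nc(K)\to\N(K)$. Thus condition (1) says that it glues $\partial\mO^n$. The \emph{hemispheres} of $\mO^n$ are the union of its source facets and the union of its target facets.

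\begin{theorem}[Section \ref{sec:facets}]\label{main}
Let $\mO$ be any family of oriented polytopes. The nerve $\N:\infty\Cat\to\mP(\mO)$ is fully faithful, and for a presheaf $X$ the following are equivalent:
\begin{enumerate}[\normalfont(1)]
\item $X$ is the nerve of an $\infty$-category.
\item $X$ is local for $\N(F)\amalg_{\N(F\cap G)}\N(G)\to\N(F\cup G)$ whenever $F$ and $G$ are adjacent facets of some $\mO^n$.
\item $X$ glues the two hemispheres of every $\mO^n$.
\end{enumerate}
\end{theorem}

Neither (2) nor (3) mentions disks or $\Theta$. Far fewer pairs of facets are in fact needed. Write $[2]=\bD^1\vee\bD^1$. The category $[2]\boxtimes\cube^n$ is a union of two facets of $\cube^{n+2}$ and a retract of it, so a presheaf on the cubes has a value there.

\begin{theorem}[Sections \ref{sec:facets} and \ref{sec:sharp}]\label{sharp}\leavevmode
\begin{enumerate}[\normalfont(1)]
\item A presheaf on the cubes is a nerve if and only if it is local for the boundary decompositions.
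\item Let $J\subset\mathbb N$. The conditions
\[X([2]\boxtimes\cube^n)\xrightarrow{\ \simeq\ }X(\cube^{n+1})\times_{X(\cube^n)}X(\cube^{n+1}),\qquad n\in J,\]
characterize the nerves among presheaves on the cubes if and only if $J$ is infinite.
\item A presheaf on the orientals is a nerve if and only if, for all $0<i<n$, it glues the union of the facets $d_{i-1}$ and $d_{i+1}$ of $\bDelta^n$. This holds if and only if it glues all inner horns.
\item For the orientals, neither the top cell condition nor the globular condition follows from the other two conditions of \cite{GH}.
\end{enumerate}
\end{theorem}

The orthoplexes considered in \cite{GH} have simplices as facets, so they do not form a family in the above sense. We prove nothing about them.

\subsection{Relation to other work}
Density of the cubes is due to Campion \cite{CamDense}, and density of the orientals is proved in \cite{Masuda} and \cite{GH}. We use these results. That the objects of $\Theta$ are retracts of orientals goes back to Steiner \cite{SteinerNerve}.

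The strict ancestors of Theorem \ref{sharp} are the description of strict $\infty$-categories by cubical sets with connections and compositions, due to Al-Agl, Brown and Steiner \cite{ABS}, and Steiner's description by simplicial sets with wedge operations \cite{SteinerNerve}. The unions $d_{i-1}\cup d_{i+1}$ are the domains of Steiner's wedges. In the weak setting Campion \cite{CamGray} describes $\infty\Cat$ by cell attachment conditions on sites containing $\Theta$. Keidar and Neuhauser \cite{KN} model $\infty$-categories as Segal presheaves on lax grids, and theirs is the closest result to Theorem \ref{sharp}(2). We need only the grids consisting of two cubes joined in the first direction.

Polytopes with a single type of facet were studied by Perles and Shephard \cite{PS}. Once orientations are forgotten, our classification is predicted by Kalai's cube--simplex conjecture \cite{Kalai}; see \cite{DFGLZ} for recent work. We use only the two-dimensional case, proved by Kalai. For Steiner structures on polytopes in general, see \cite{LMP}.

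\subsection{Notation and terminology}
As in \cite{GH}, an $\infty$-category is a not necessarily univalent $(\infty,\infty)$-category, and Steiner means strong Steiner. We write $S$ for the suspension, $\vee$ for the bipointed wedge, $\boxtimes$ for the Gray tensor product and $\star$ for the join. Objects of $\Theta$ and orientals are bipointed by their first and last objects. Composites $\#_k$ are written in diagrammatic order. We use the following known results.
\begin{enumerate}[(F1)]
\item The functor $\nu$ from Steiner complexes to strict $\infty$-categories is fully faithful. A cell $c$ is a table of nonnegative chains $c_j^\pm$, and a $d$-cell is a composite of atoms of dimension at most $d$ \cite{SteinerChain}.
\item $\infty\Cat\subset\mP(\Theta)$ consists of the presheaves $X$ such that
\[X(S^j(\alpha\vee\beta))\simeq X(S^j\alpha)\times_{X(\bD^j)}X(S^j\beta)\]
for all $j\geq0$ and $\alpha,\beta\in\Theta$ \cite[\S2.5]{GH}, \cite[\S2]{CamGray}. We call this the \emph{Segal condition of level $j$}.
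\item Every object of $\Theta$ is a bipointed retract of an oriental and a retract of a cube. Hence both families are dense \cite[\S\S2.7--2.8]{GH}, \cite{CamDense}.
\item If $K,K'$ are subcomplexes of an oriental or a cube, then $K\cup K'$ is their pushout over $K\cap K'$ in $\infty\Cat$ \cite[Theorem C]{CamPaste}; see also \cite{Chanavat}. Hence nerves glue all subcomplexes.
\item The Gray product of cubes and the join of orientals extend to operations on $\infty\Cat$ that preserve pushouts in each variable \cite{CamGray}, \cite[\S\S3.5, 3.7]{GH}.
\item Every convex $5$-polytope has a $2$-face with at most four edges \cite{Kalai}.
\end{enumerate}

\section{Families of oriented polytopes}

\subsection{Orientations and sections}

\begin{definition}
An \emph{oriented polytope} is a convex polytope $P$ with a sign $[F:G]$ for each nonempty facet $G$ of each face $F$, such that $\partial F=\sum[F:G]G$, augmented by sending vertices to $1$, is a Steiner complex. Thus it is an augmented chain complex, and:
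\begin{enumerate}[(1)]
\item The relations $G\prec F$ for $[F:G]=-1$ and $F\prec G$ for $[F:G]=1$ generate a strict partial order.
\item For a $d$-face $F$ put $\at F_d^\pm=F$, and let $\at F_j^\pm$ be the positive, respectively negative, part of $\partial\at F_{j+1}^\pm$. Then $\at F_0^-$ and $\at F_0^+$ are single vertices, the \emph{source} and the \emph{sink} of $F$.
\end{enumerate}
We call $G$ \emph{positive} or \emph{negative in $F$} according to its sign. The \emph{dual} of $P$ is obtained by reversing all signs. A \emph{family} is a sequence of oriented polytopes $\mO^n$ of dimension $n$ in which every $m$-face is isomorphic to $\mO^m$.
\end{definition}

Axioms (2) and (3) of \cite[Definition 3.1.2]{GH} imply that a family in the sense of that paper is a family in this sense. The antiorientals are the duals of the orientals.

We have $\partial\at F_{j+1}^\pm=\at F_j^+-\at F_j^-$. For $j<d$ the terms of $\at F_j^-$ precede $F$ and those of $\at F_j^+$ follow it. The signs $[P:F]$ are determined up to a common factor by the signs on the boundary of $P$.

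\begin{lemma}\label{extreme}
If a $j$-face $G$ of $P$ is negative in no face, then it occurs in $\at P_j^+$. If it is positive in no face, then it occurs in $\at P_j^-$.
\end{lemma}

\begin{proof}
The statements are dual, and we prove the first. Say that a cell $c$ involves $G$ if $G$ is a face of a term of an entry of $c$. We show that $G$ then occurs in $c_j^+$, by induction on the dimension of $c$ and then on the length of an expression of $c$ in atoms.

Let $c=\at F$ with $F\neq G$. If $G$ is a facet of $F$, it is a positive one. Otherwise we apply the induction hypothesis to the source or the target of $c$. Let $c=c'\#_kc''$. If $c''$ involves $G$, we are done because $c_j^+\geq(c'')_j^+$. If not, then $G$ occurs in $(c')_j^+$. Moreover $j\neq k$, since $(c')_k^+=(c'')_k^-$. Hence $c_j^+\geq(c')_j^+$.
\end{proof}

\begin{remark}\label{paths}
We record some consequences.
\begin{enumerate}[(1)]
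\item The directed graph of $P$ is acyclic. So the source of a face is its only vertex without an entering edge, and dually for the sink. The chains $\at P_1^-$ and $\at P_1^+$ are directed paths from the source to the sink, the \emph{source path} and the \emph{target path}. A polygon has \emph{type $(a,b)$} if these have lengths $a$ and $b$.
\item A vertex of the target path other than the source follows $P$. So any face having it as source follows $P$, and is positive if it is a facet. Dually, a facet is negative if its sink lies on the source path and is not the sink of $P$.
\item Let $\dim P=3$. An edge lies on the source or target path exactly when its two facets have opposite signs. It is then negative in both, respectively positive in both. Any other edge has opposite signs in its two facets. This follows from $\partial\partial P=0$ and $\partial\at P_2^-=\at P_1^+-\at P_1^-$.
\end{enumerate}
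\end{remark}

\begin{notation}
For a vertex $y$ and a $3$-face $F$ let $w_y(F)$ be the sum of the signs $[F:G]$ over the polygons $G\subset F$ with source $y$. If $\dim P=4$, then $\partial\partial P=0$ gives
\begin{equation}\label{count}
\sum_F[P:F]\,w_y(F)=0 .
\end{equation}
\end{notation}

Let $Z\neq P$ be either the source $0$ of $P$, or an edge from $0$ to a vertex with no other entering edge. Let $P/Z$ be the section of $P$ by a hyperplane separating the vertices of $Z$ from the others. Its $j$-faces correspond to the \emph{crossing} $(j+1)$-faces of $P$, those that meet $Z$ without lying in it, and we give them the same names.

\begin{lemma}\label{section}
With the inherited signs $P/Z$ is an oriented polytope, and $\at{P/Z}_j^\pm$ consists of the crossing terms of $\at P_{j+1}^\pm$.
\end{lemma}

\begin{proof}
The noncrossing faces span a subcomplex, and the complex of $P/Z$ is the shifted quotient. It is augmented because every crossing edge leaves $Z$, and the order is inherited. The quotient map only deletes basis elements, so it commutes with taking positive and negative parts. This gives the formula, for $P$ and for each crossing face. Finally, the source path and the target path of a crossing face each leave $Z$ exactly once.
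\end{proof}

In particular, if $\mO$ is a family, then so is the sequence of source figures $(\sigma\mO)^n=\mO^{n+1}/0$.

\subsection{Two-dimensional faces}

\begin{proposition}\label{triangles}
In any family, $\mO^2$ has type $(1,2)$, $(2,1)$ or $(2,2)$. In the first case $\mO$ consists of the orientals, and in the second of the antiorientals.
\end{proposition}

\begin{proof}
By (F6) and duality it suffices to examine the types $(1,b)$ with $b\in\{2,3\}$. Let $v\neq0$ be a vertex of $\mO^n$, and let $f$ be a $\prec$-maximal edge entering $v$. If $f$ were negative in a polygon, the target path of that polygon would end with a larger edge entering $v$. So $f$ lies on the target path of $\mO^n$ by Lemma \ref{extreme}. Thus all vertices lie on the target path, and by Remark \ref{paths}(2) every negative facet contains $0$.

The sum of the coefficients of $\partial\partial\mO^3$ is zero, so $\mO^3$ has equally many negative and positive facets, say $k$ of each. Then $(\sigma\mO)^2$ has type $(k,k')$ with $k'\geq1$, and $k+k'\leq4$ by (F6). If $b=3$, the facets of $\mO^3$ are quadrilaterals, so there are at least six of them. Hence $k=3$, and $0$ has degree $4$. But by Euler's formula a $3$-polytope with six quadrilateral facets has only vertices of degree $3$. So no family has type $(1,3)$ or $(3,1)$.

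Let $b=2$. Applying this conclusion to $\sigma\mO$ gives $k=2$, so $\mO^3$ is a tetrahedron and $(\sigma\mO)^2$ is a triangle. For $n\geq3$ the target path of $\mO^n$ lies in the union of the negative facets. By induction every vertex therefore lies in a triangle containing $0$. So $\mO^n$ has exactly one more vertex than $(\sigma\mO)^{n-1}$. An induction on $n$ over all families of type $(1,2)$ or $(2,1)$ now shows that $\mO^n$ is a simplex. Inductively its facets are orientals, and the facet opposite $0$ is positive. Hence $\mO^n\cong\bDelta^n$.
\end{proof}

In a family of type $(2,2)$ the cochain with value $1$ on each edge is a cocycle. So the vertices have a \emph{rank}, which vanishes at the source and increases by one along each edge. A vertex of rank one has a single entering edge.

\begin{proposition}\label{figure}
If $\mO$ has type $(2,2)$, then $\sigma\mO$ is the family of antiorientals.
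\end{proposition}

\begin{proof}
Let $P=\mO^4$ and $Q=P/0$. Let $e$ be a vertex of $Q$, that is, an edge $0\to x$ of $P$. A facet of $P$ containing $x$ either contains $e$ or has source $x$. Suppose that $F$ is a facet for which $e$ is the sink of $F/0$. Then $x$ lies on the target path of $F$. The polygons of $F$ with source $x$ are therefore positive, and there is at least one, since $x$ lies in at least three polygons. Thus $w_x(F)=d$ for a constant $d>0$.

Suppose that $\sigma\mO$ has type $(1,2)$. Then $Q\cong\bDelta^3$. Take for $e$ its sink. The three facets containing $e$ have signs $+,-,+$ and together contribute $d$ to \eqref{count}. Each facet with source $x$ is positive and has $w_x=1$. So the sum is positive, a contradiction.

Suppose that $\sigma\mO$ has type $(2,2)$. Then the facets with source $x$ have $w_x=0$. Take for $e$ the penultimate vertex of the source path of $Q$. Because of its rank in $Q$, only one edge of $Q$ leaves $e$. The two facets of $Q$ containing this edge have opposite signs, and $e$ is the middle vertex of the source path of each. Their contributions to \eqref{count} cancel. There is at least one further facet of $Q$ containing $e$. Each such facet has sink $e$, is negative by Remark \ref{paths}(2), and contributes $-d$. This is again a contradiction, and Proposition \ref{triangles} finishes the proof.
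\end{proof}

\subsection{The neighbours of the source}
The main step is to show that the vertices of rank one are simple. The induction passes through sections which need not form a family, so we work more generally.

\begin{definition}
An oriented $d$-polytope $F$ has a \emph{standard source} if the edges at its source can be numbered $f_1,\dots,f_d$ so that the faces $F_S$ spanned by subsets $S$ of them satisfy
\[[F_S:F_{S\setminus\{s\}}]=(-1)^r\qquad\text{when $s$ is the $r$-th smallest element of $S$.}\]
For $d\geq1$ this says that the source figure is an antioriental. It implies $f_d\prec\dots\prec f_1$ and $f_d\preceq F\preceq f_1$.
\end{definition}

\begin{definition}
A \emph{marked system} consists of oriented $n$-polytopes $P(n,i)$ with standard source, for $1\leq i\leq n$, with the following properties. Write $e_1,\dots,e_n$ for the edges at the source, $F_S$ for the faces they span, and $x$ for the endpoint of $e_i$.
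\begin{enumerate}[(1)]
\item The only edge entering $x$ is $e_i$, and every face with source $x$ has a standard source.
\item If $i$ is the $r$-th smallest element of $S$, then $F_S\cong P(|S|,r)$.
\end{enumerate}
\end{definition}

Fix $P=P(n,i)$. A face containing $x$ is either some $F_S$ with $i\in S$, or has source $x$. We call the latter \emph{$x$-faces}, and we write $f_1,f_2,\dots$ for the edges at $x$ of a given $x$-face. For $t\neq i$ let $o_t$ be the edge of $F_{\{i,t\}}$ leaving $x$.

In the vertex figure of $P$ at $x$, the vertex $e_i$ is simple with neighbours $o_t$, and the $x$-faces give simplices. Projecting from $e_i$, we see that the $x$-faces form a geometric triangulation $\mT$ of the simplex with corners $o_t$. An $x$-face of dimension $d$ is a $(d-1)$-simplex of $\mT$. The $x$-faces in $F_S$ triangulate the face with corners $o_t$, $t\in S\setminus\{i\}$.

\begin{lemma}\label{order}\leavevmode
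\begin{enumerate}[\normalfont(1)]
\item Each $F_{t,t+1}$ occurs in $\at P_2^-$. We have $e_t\prec P$ for $t\geq2$, and $o_t\prec F_{t,i}\prec e_t$ for $t<i$.
\item If $i=1$, every $x$-face follows $P$. If $i\geq2$, every $x$-face is $\preceq o_t$ for some $t<i$.
\item Let $u$ be an edge leaving $x$, and let $G$ be $\prec$-minimal among the $x$-polygons in which $u$ is negative. Then $G$ occurs in $\at P_2^-$ or is a facet of some $F_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The polygon $F_{t,t+1}$ is positive in no face, so Lemma \ref{extreme} applies, and $e_{t+1}\prec F_{t,t+1}\preceq P$. The edges $e_i$ and $o_t$ are consecutive in $F_{\{i,t\}}$ and so have the same sign there. This sign is negative exactly when $t<i$.

(2) By Lemma \ref{extreme} the target path begins with $e_1$, which settles the case $i=1$. If $i\geq2$, then $x$ is not on the target path. Above a given $x$-face choose a maximal edge $u$ leaving $x$. By Lemma \ref{extreme} it is negative in some polygon, and by maximality this is not an $x$-polygon. So $u=o_t$ with $t<i$.

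(3) Otherwise Lemma \ref{extreme} makes $G$ positive in a $3$-dimensional $x$-face. There $G$ is spanned by $f_1$ and $f_3=u$. The facet spanned by $f_2$ and $f_3$ is negative, so it precedes $G$, contrary to minimality.
\end{proof}

We direct each edge of $\mT$, that is, each $x$-polygon, from its edge $f_2$ to its edge $f_1$.

\begin{lemma}\label{three}
Let $n=3$.
\begin{enumerate}[\normalfont(1)]
\item If $i=1$, then $\mT$ is a directed path of $N_1\geq1$ positive facets from $o_3$ to $o_2$.
\item If $i=2$, then $\mT$ is a directed path of $N_2\geq1$ negative facets from $o_3$ to $o_1$.
\item If $i=3$, then $\mT$ consists of two directed paths with a common start, one of $A$ negative facets ending at $o_2$ and one of $B$ positive facets ending at $o_1$. Here $A+B\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The facets $F_{12}$ and $F_{23}$ are negative, and $F_{13}$ is positive. By Remark \ref{paths}(3), the sign of the facets around $x$ changes exactly at edges of the source and target paths. These paths can enter $x$ only through $e_i$. So there is no change if $i=2$. Otherwise the sign changes at $e_i$ and at exactly one edge leaving $x$. For $i=1$ this edge is $o_2$, by Lemma \ref{order}(2). For $i=3$ it lies on the source path. The directions follow from Remark \ref{paths}(3).
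\end{proof}

Thus for $|S|=3$ the number $w_x(F_S)$ is $N_1$, $-N_2$ or $B-A$, according to the position of $i$ in $S$. A $3$-dimensional $x$-face has $w_x=-1$.

\begin{proposition}\label{simple}
In every marked system the only edges leaving $x$ are the $o_t$, and $o_t\prec o_s$ for $s<t$.
\end{proposition}

\begin{proof}
\emph{Step 1: $N_1=N_2=1$.} In $P(4,1)$ the $x$-facets are positive, and $F_{134},F_{124},F_{123}$ have signs $+,-,+$. By \eqref{count} the triangulation $\mT$ has $N_1$ triangles. A triangulated disk with $3N_1$ boundary vertices has at least $3N_1-2$ triangles, so $N_1=1$.

In $P(4,2)$ every $x$-face is $\preceq o_1\prec F_{12}\prec P$, so the $x$-facets are negative. In \eqref{count} the terms of $F_{124}$ and $F_{123}$ cancel, and that of $F_{234}$ is $-N_1=-1$. So $\mT$ is a single triangle and $N_2=1$.

\emph{Step 2: $A=0$.} Suppose first that $B=0$. In $P(4,4)$ we then have $o_1\prec o_2$. Also $o_2,o_3\prec P$ by Lemma \ref{order}(1), so the $x$-facets are negative. Each of them contributes $1$ to \eqref{count}, and $F_{234},F_{134},F_{124}$ together contribute $A$. This is impossible. Hence $B\geq1$, and in every member of the system
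\begin{equation}\label{corners}
o_t\prec F_{t,i}\prec F_{s,t,i}\prec o_s\qquad\text{for }s<t<i .
\end{equation}

Now suppose that $A\geq1$, and let $P=P(5,5)$. We claim that $o_3$ is negative in no $x$-polygon. Otherwise take a minimal such polygon $G$. Since $A,B\geq1$, Lemma \ref{three}(3) shows that $G$ is not a facet of any $F_S$. So $G$ occurs in $\at P_2^-$, as does $F_{45}$. By Lemma \ref{section} the source path of $P/e_5$ contains the vertex $o_3$ and the edge $F_{45}:o_4\to e_4$. By \eqref{corners} the vertex $o_3$ comes after this edge. But an edge of $P/e_5$ leaving some $e_t$ ends at some $e_s$. This proves the claim.

Consequently $o_3=f_1$ in every $x$-face containing $o_3$, and these faces precede $e_3$. Now $e_3$ precedes both $P$ and $F_{1235}$. So the $x$-facets containing $o_3$ of either polytope are negative in it. For a facet $F$ of $P$, let $w(F)$ be the sum of the signs $[F:H]$ over the $3$-dimensional $x$-faces $H$ containing $o_3$. Then $\sum_F[P:F]w(F)=0$. The terms are as follows.
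\begin{itemize}
\item The facets $F_{2345}$ and $F_{1345}$ have opposite signs, and $3$ has the same position in both index sets. Their terms cancel.
\item The facet $F_{1235}$ is positive, and $w(F_{1235})<0$.
\item Each $x$-facet containing $o_3$ is negative and has $w=1-1+1=1$.
\end{itemize}
No other facet contains $o_3$. The sum is negative, a contradiction.

\emph{Step 3: the derived system.} Let $i\geq2$. By Lemma \ref{order}(2) and \eqref{corners} every $x$-face is $\preceq o_1$. So $o_1=f_1$ in every $x$-face containing it. Let $P'(n-1,i-1)$ be the dual of $P(n,i)/e_i$. We check that these polytopes form a marked system.

The source is $e_1$, and the faces containing it are the $F_S$ with $1\in S$. Deleting the index $1$ shifts all positions by one, and dualizing reverses all signs, so the source is standard. The marked edge is $F_{1,i}$, with endpoint $x'=o_1$. The faces containing $x'$ but not the marked edge are the $x$-faces containing $o_1$. By the same sign computation they have source $x'$, and this source is standard. Property (2) is inherited.

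\emph{Step 4: $B=1$.} Let $P=P(4,4)$. Step 2 for the derived system says that every $x$-facet of $P$ containing $o_1$ is negative. Let $G$ be the $x$-polygon of $F_{134}$ containing $o_1$, let $u$ be its other edge at $x$, and let $H$ be the $x$-facet of $P$ containing $G$. We have $[P:F_{134}]=[F_{134}:G]=1$ and $[P:H]=-1$, so $[H:G]=1$. Thus $u=f_3$ in $H$, and
\[u\prec H\prec P\prec F_{134}.\]
If $B\geq2$, then $u$ is a positive edge of a positive facet of $F_{134}$, which closes a cycle. So $B=1$.

\emph{Step 5: induction on $n$.} We have shown that for $s<t$ a single $x$-polygon leads from $o_t$ to $o_s$. This proves the assertion about the order, and the proposition for $n\leq3$. Let $n\geq4$, and assume the proposition in lower dimensions for all marked systems.

If $i\geq2$, the hypothesis for the derived system says that $o_1$ lies in a single maximal simplex of $\mT$. This simplex contains every corner, so it is all of $\mT$.

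Let $i=1$, and suppose that an edge $u$ leaving $x$ is not a corner. By induction $u$ lies in no proper face $F_S$. No $x$-polygon occurs in $\at P_2^-$, since they all follow $P$. So by Lemma \ref{order}(3) the edge $u$ is negative in no polygon, and it lies on the target path. But then it is an edge of a term of $\at P_2^-$, which would be an $x$-polygon. This is a contradiction.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{classification}
Every family of oriented polytopes is isomorphic to the orientals, the antiorientals or the oriented cubes.
\end{theorem}

\begin{proof}
By Proposition \ref{triangles} we may assume that $\mO$ has type $(2,2)$. By Proposition \ref{figure} the polytopes $P(n,i)=\mO^n$ form a marked system. Write $x_S$ for the sink of $F_S$, and $F^t$ for the facet at the source that omits $e_t$. By Proposition \ref{simple} there is a unique facet $E_i$ with source $x_i$, and its edges at $x_i$ lead to the vertices $x_{it}$, in the order of $t$. The equation $\partial\partial\mO^n=0$ at the ridge $E_i\cap F^t$ gives, by induction on $n$,
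\[[\mO^n:E_i]=(-1)^{i-1}.\]
Distinct pairs give distinct vertices $x_{it}$, since $F_{it}$ is the least face containing $0$ and $x_{it}$.

We claim that the facets $E_1,E_2,E_3$ of $\mO^3$ have the same sink. In $\mO^4$ let $y=x_{1t}$ with $t\in\{2,4\}$. Four facets contain $y$ and have another source. Two of them, say $F$ and $F'$, have source $0$. They are $F_{123},F_{124}$ if $t=2$ and $F_{124},F_{134}$ if $t=4$. They have opposite signs and contain $y$ in the same position. The other two are $E_1$ and $E_t$, which have opposite signs and $w_y=1$. So these four terms cancel in \eqref{count}. A facet with source $y$ would be positive, because $\mO^4\prec x_1\prec y$, and would have $w_y=-1$. Hence there is none.

The intersections of $F$ with $F'$, $E_1$ and $E_t$ each contain a vertex of lower rank than $y$. So $F$ has no polygon with source $y$. Thus in $\mO^3$ the vertex $x_{12}$ lies only in the facets $F_{12},E_1,E_2$, and $x_{13}$ lies only in $F_{13},E_1,E_3$. Therefore $E_1$ shares its edge leaving $x_{12}$ with $E_2$, and its edge leaving $x_{13}$ with $E_3$. This proves the claim.

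Now let $n\geq3$ and assume $\mO^{n-1}\cong\cube^{n-1}$. The facets of $F^t$ are the faces $F^t\cap F^s$ and $F^t\cap E_i$. Those of $E_i$ are the faces $E_i\cap F^t$ and, for each $t\neq i$, a facet $E_{it}$ with source $x_{it}$. Applying the claim to the faces $F_{ist}$ shows that $E_{it}$ and $E_{ti}$ have the same edges at $x_{it}$, so they coincide. The $2n$ facets $F^t$ and $E_i$ are therefore closed under adjacency, and so they are all the facets. The vertices of $F^t$ are the $x_S$ with $t\notin S$. Those of $E_i$ are the $x_S$ with $S$ a proper subset containing $i$, and a sink independent of $i$. Hence $\mO^n$ is a combinatorial cube. Its proper faces carry the signs of $\cube^n$, because the numbering of the directions in each facet is the induced one. Finally $[\mO^n:F^1]=-1$, as in $\cube^n$. So $\mO^n\cong\cube^n$.
\end{proof}

These three are families in the sense of \cite[\S3.1]{GH}, and their $2$-faces distinguish them.

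\section{$\infty$-Categories as presheaves on oriented polytopes}

\subsection{A recognition principle}

\begin{notation}
Let $\mO$ be the cubes, with $\Gamma A=A\boxtimes\bD^1$, or the orientals, with $\Gamma A=A\star\bD^0$. We extend presheaves on $\mO$ to the closure of $\mO$ under retracts. This closure contains $\Theta$ and is preserved by $\Gamma$. Write $X_\Theta$ for the restriction of $X$ to $\Theta$. The right adjoint of restriction sends an $\infty$-category $C$ to $\N(C)$.

Let $\mL\subset\mP(\mO)$ consist of the presheaves $X$ such that $(X\circ\Gamma^n)_\Theta$ satisfies the Segal condition of level $0$ for all $n\geq0$. This is an accessible localization, with left adjoint $L$. It is stable under precomposition with $\Gamma$, and it contains the nerves by (F5).
\end{notation}

\begin{theorem}\label{recognition}
Every object of $\mL$ is the nerve of an $\infty$-category.
\end{theorem}

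The proof rests on two propositions. Their chain-level input is collected in the appendix.

\begin{proposition}\label{levels}
If $X\in\mL$, then $X_\Theta$ is an $\infty$-category.
\end{proposition}

\begin{proof}
Let $j\geq1$, and assume that all objects of $\mL$ satisfy the Segal condition of level $j-1$. Abbreviate $\N'=\N S^{j-1}$, and let $m$ be the wedge point of $\alpha\vee\beta$. Put
\[U=\N'(S\alpha)\amalg_{\N'(Sm)}\N'(S\beta),\qquad
V=\N(\Gamma S^{j-1}\alpha)\amalg_{\N(\Gamma S^{j-1}m)}\N(\Gamma S^{j-1}\beta).\]
By the hypothesis, applied to the presheaves $X\circ\Gamma$, the object $LV$ is the nerve of $\Gamma S^{j-1}(\alpha\vee\beta)$. It suffices to show that $LU$ is a retract of $LV$. Indeed, $LU$ is then a nerve. The map $LU\to\N(S^j(\alpha\vee\beta))$ induces equivalences on mapping spaces into nerves, so it is an equivalence.

The collapse maps $\Gamma A\to SA$ give a map $V\to U$. By Lemma \ref{sections}(2) there are maps $S^{j-1}(\gamma\boxtimes\bD^1)\to\Gamma S^{j-1}\gamma$ over $S^j\gamma$, natural in $\gamma$. So a functor from $\theta$ to $\alpha\boxtimes\bD^1$ or $\beta\boxtimes\bD^1$ induces a map $\N'(\theta)\to V$. Lemma \ref{sections}(1) provides sections $s_\alpha:S\alpha\to\alpha\boxtimes\bD^1$ and $s_\beta:S\beta\to\beta\boxtimes\bD^1$. They need not agree on the arrow $Sm$. Rather,
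\[s_\alpha(Sm)=u\,\#_0\,c,\qquad s_\beta(Sm)=c\,\#_0\,v,\]
where $c=m\boxtimes\bD^1$, the path $u$ lies in $\alpha\boxtimes\{0\}$, and the path $v$ lies in $\beta\boxtimes\{1\}$. We repair this by enlarging $V$ to a presheaf $V'$ in three steps.
\begin{enumerate}[(1)]
\item Attach $\N'([3])$ along $\N'(012)\cup\N'(123)$, mapped to $V$ by the composable pairs $(u,c)$ and $(c,v)$.
\item Attach $\N'(S\alpha\vee\bD^1)$ along $\N'(S\alpha)\cup\N'(Sm\vee\bD^1)$, mapped by $s_\alpha$ and by the face $023$ of $[3]$.
\item Attach $\N'(\bD^1\vee S\beta)$ along $\N'(\bD^1\vee Sm)\cup\N'(S\beta)$, mapped by the face $013$ of $[3]$ and by $s_\beta$.
\end{enumerate}
These are pushouts of presheaves of sets along monomorphisms. The three monomorphisms are inverted by $L$, by the Segal condition of level $j-1$ and the two-out-of-three property. So $LV'\simeq LV$.

The collapse sends $u$ and $v$ to identities. So $V\to U$ extends to $V'$ by collapsing the edges $01$ and $23$ and the wedge summands $\bD^1$. The whiskering maps $S\alpha\to S\alpha\vee\bD^1$ and $S\beta\to\bD^1\vee S\beta$ both send $Sm$ to the edge $03$. They therefore define a section $U\to V'$.
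\end{proof}

For $X\in\mL$ we now have a unit map $\eta_X:X\to\N(X_\Theta)$.

\begin{proposition}\label{cones}
If $X\in\mL$ and $k\geq0$, then $\eta_X$ is an equivalence at $\Gamma\bD^k$.
\end{proposition}

\begin{proof}
We use induction on $k$, for all $X$ at once. The case $k=0$ holds because $\Gamma\bD^0\in\Theta$. Let $k\geq1$ and $A=\Gamma\bD^k$. Let $Y\in\mL$ be the localization of the left Kan extension of the $\Theta$-space $A$, so that
\[\Map(Y,X)\simeq\Map(A,X_\Theta)\qquad\text{for }X\in\mL .\]
The identity of $A$ gives $\pi:Y\to\N(A)$, and $\eta_X$ at $A$ is precomposition with $\pi$. We show that $\pi$ is an equivalence. For every $\infty$-category $C$ we have $\Map(Y_\Theta,C)\simeq\Map(Y,\N C)\simeq\Map(A,C)$. So $\pi_\Theta$ is an equivalence, and $\pi$ identifies with $\eta_Y$.

By Proposition \ref{levels}, $\pi$ induces a functor of $\infty$-categories $(Y\circ\Gamma)_\Theta\to(\N(A)\circ\Gamma)_\Theta$. By induction it is an equivalence on $l$-cells for $l<k$. Hence lifts of composable $k$-cells are composable, and the $k$-cells in the image are closed under composition. The image contains the cells of lower dimension. Since $\pi_\Theta$ is an equivalence, it also contains every $\Gamma\bD^k\to A$ that factors through an object of $\Theta$. By Lemma \ref{generation} it contains all $k$-cells.

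A lift of $\id_A$ is a section $\tau:\N(A)\to Y$ of $\pi$. Then $(\tau\pi)_\Theta\simeq\id$, so $\tau\pi\simeq\id$ by the universal property of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recognition}]
We show by induction on $n$ that $\eta_X$ is an equivalence at $\mO^n$ for all $X\in\mL$. This is clear for $n=0$. If it holds for $n$, then a map in $\mL$ which is an equivalence on $\Theta$ is an equivalence at $\mO^n$. By Propositions \ref{levels} and \ref{cones} this applies to $\eta_X\circ\Gamma$. So $\eta_X$ is an equivalence at $\Gamma\mO^n=\mO^{n+1}$.
\end{proof}

\subsection{Gluing two facets}\label{sec:facets}
Identify $[2]$ with the source path of $\cube^2$ and with the target path of $\bDelta^2$. It is a retract of both, by the rank function in the first case and by the identity on vertices in the second. So the unions of two adjacent facets
\[W_n=[2]\boxtimes\cube^n\subset\cube^{n+2},\qquad
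W_{n,i}=d_{i-1}\cup d_{i+1}=\bDelta^{i-2}\star[2]\star\bDelta^{n-i-2}\subset\bDelta^n\quad(0<i<n)\]
are retracts of the ambient polytopes. Here $\bDelta^{-1}=\emptyset$.

\begin{proposition}\label{cubes}
A presheaf on the cubes that glues $W_n$ for infinitely many $n$ is a nerve.
\end{proposition}

\begin{proof}
By passing to retracts, such a presheaf is local for
\begin{equation}\label{binary}
\N(01\boxtimes B)\cup\N(12\boxtimes B)\to\N([2]\boxtimes B)
\end{equation}
for every retract $B$ of a cube. This condition is stable under precomposition with $\Gamma$. By Theorem \ref{recognition} it suffices to exhibit $\N(\alpha)\cup\N(\beta)\to\N(\alpha\vee\beta)$ as a retract of \eqref{binary} for $B=\alpha\vee\beta$.

Let $m$ be the wedge point. Define $r:[2]\boxtimes B\to B$ as follows. On $01\boxtimes B$, collapse $\beta$ to $m$ and apply the functor $\bD^1\boxtimes\alpha\to\alpha$ from the identity to the constant $m$ given by Lemma \ref{contraction}. On $12\boxtimes B$, collapse $\alpha$ and apply the functor $\bD^1\boxtimes\beta\to\beta$ from the constant $m$ to the identity.

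Define $s:B\to[2]\boxtimes B$ on chains by $s(m)=1\otimes m$. Any other generator $g$ of $\alpha$ goes to $0\otimes g$, plus $01\otimes m$ if $g$ is an edge entering $m$. Any other generator $g$ of $\beta$ goes to $2\otimes g$, plus $12\otimes m$ if $g$ is an edge leaving $m$. Since $r$ is constant on $[2]\boxtimes m$, we have $rs=\id$. Both maps respect the two pieces.
\end{proof}

\begin{proposition}\label{orientals}
A presheaf on the orientals that glues every $W_{n,i}$ is a nerve.
\end{proposition}

\begin{proof}
Since $\Gamma W_{n,i}=W_{n+1,i}$, the condition is stable under precomposition with $\Gamma$. By Theorem \ref{recognition} and (F3), it suffices to show that such a presheaf $X$ is local for the maps
\[\omega_{p,q}:\N(\bDelta^p)\cup\N(\bDelta^q)\to\N(\bDelta^p\vee\bDelta^q).\]
We use induction on $p+q$, and may assume $p,q\geq1$. Embed $\bDelta^p\vee\bDelta^q$ in $\bDelta^{p+q}$ with wedge point $p$. For nonempty faces $g$ with vertices below $p$ and $g'$ with vertices above $p$, put
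\[\rho(g\,p\,g')=0,\qquad\rho(g\,g')=\epsilon(g')\,g\,p+\epsilon(g)\,p\,g',\]
where $\epsilon$ is $1$ on vertices and $0$ on other faces. Let $\rho$ fix the faces of the wedge. One checks that $\rho\partial(g\,p\,g')=0$. Then $\rho$ also commutes with $\partial$ on $g\,g'$, which is the only term of $\partial(g\,p\,g')$ not containing $p$. So $\rho$ is a retraction.

The wedge lies in $W_{p+q,p}$. The retraction maps $d_{p-1}$ to its subcomplex $\bDelta^{p-1}\vee\bDelta^q$, and $d_{p+1}$ to its subcomplex $\bDelta^p\vee\bDelta^{q-1}$. So the inclusion
\[V=\N(\bDelta^{p-1}\vee\bDelta^q)\cup\N(\bDelta^p\vee\bDelta^{q-1})\to\N(\bDelta^p\vee\bDelta^q)\]
is a retract of $\Nc(W_{p+q,p})\to\N(W_{p+q,p})$. The map $\N(\bDelta^p)\cup\N(\bDelta^q)\to V$ is the pushout of $\omega_{p-1,q}$ and $\omega_{p,q-1}$ over $\omega_{p-1,q-1}$. Hence $X$ is local for the composite $\omega_{p,q}$.
\end{proof}

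\begin{lemma}\label{larger}\leavevmode
\begin{enumerate}[\normalfont(1)]
\item Suppose that for each $n$ a presheaf $X$ on the cubes glues some union $K$ of facets of $\cube^{n+2}$ containing $W_n$. Then $X$ glues every $W_n$.
\item Suppose that for all $0<i<n$ a presheaf $X$ on the orientals glues some union $K$ of facets of $\bDelta^n$ containing $W_{n,i}$ but not $d_i$. Then $X$ glues every $W_{n,i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W$ for $W_n$ or $W_{n,i}$, and use induction on $n$. Call a face of $K$ \emph{special} if it has the form $\cube^2\boxtimes F'$ in case (1), or contains $i-1,i,i+1$ in case (2). For a special face $F$, the complex $W\cap F$ is of the same kind as $W$ and has lower dimension. Put
\[V=\Nc(W)\cup\bigcup_{F\text{ special}}\N(W\cap F).\]
The inclusion $\Nc(W)\to V$ is a pushout of the colimit, over the special faces, of the maps $\Nc(W\cap F)\to\N(W\cap F)$. So $X$ is local for it.

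The retraction $K\to W$ maps a special facet $F$ into $W\cap F$, and any other facet into one of the two facets of $W$. Also $V\subset\Nc(K)$. So $V\to\N(W)$ is a retract of $\Nc(K)\to\N(K)$, and $X$ is local for it as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Reversing all cells is an automorphism of $\infty\Cat$. So by Theorem \ref{classification} we may assume that $\mO$ consists of the cubes or the orientals. The nerve is fully faithful by (F3), and (1) implies (2) and (3) by (F4). Propositions \ref{cubes} and \ref{orientals} show that (2) implies (1). The source hemisphere of $\cube^{n+2}$ contains $W_n$, and the hemisphere of $\bDelta^n$ not containing $d_i$ contains $W_{n,i}$. So (3) implies (1) by Lemma \ref{larger} and the same propositions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)--(3)]
Nerves satisfy all the conditions by (F4). Their sufficiency follows from Propositions \ref{cubes} and \ref{orientals} and from Lemma \ref{larger}, with $K$ the boundary of a cube or an inner horn.

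It remains to treat a finite set $J$. Choose $m\geq2$ at least as large as the number of objects of each $W_n$ with $n\in J$. Let $X\subset\N([m])$ consist of the functors that are not surjective on objects. It agrees with $\N([m])$ on every object occurring in the conditions for $n\in J$. It is not a nerve, because it contains the spine of $[m]$ but not the identity.
\end{proof}

\subsection{The boundary condition for orientals}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{sharp}(4)]
Let $X\subset\N(\bDelta^2)$ consist of the functors that have no section. The category $\bDelta^2$ is not a retract of an object of $\Theta$. So $X_\Theta=\bDelta^2$, and $X$ satisfies the globular condition without being a nerve. To see that $X$ glues $\partial\bDelta^n$, we must show that if $f:\partial\bDelta^n\to\bDelta^2$ has a section, then so does its restriction to some face. Such an $f$ has $n\geq3$. It sends some edge $ik$ to the edge $02$ and some vertex $j$ to $1$. Then $i<j<k$, and $f$ maps the triangle $ijk$ isomorphically. So $X$ satisfies the boundary and globular conditions. The top cell condition fails for $n=2$, since $X$ contains $\bD^2\to\bDelta^2$ and $\N(\partial\bDelta^2)$ but not the identity.

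Next let $M$ be a set with a unital, nonassociative multiplication. For a strict $\infty$-category $A$, let $X(A)$ be the set of functions from the $1$-cells of $A$ to $M$ that preserve identities and binary composites and agree on the source and target of each $2$-cell. These conditions are tested by maps from orientals of dimension at most $2$. So $X$ restricts to a presheaf with $\Map(\N A,X)=X(A)$.

An element of $X(\bDelta^n)$ is a family $(x_{ij})_{i<j}$ with $x_{ij}x_{jk}=x_{ik}$. The same description holds for $X(\partial\bDelta^n)$ if $n\geq3$, and $X(\partial\bDelta^2)=M^3$. This gives the boundary condition. We have $X(\bD^n)=M$ for $n\geq1$, while $\Map(\partial\N(\bD^n),X)$ is $M^2$ for $n=2$ and $M$ for $n\geq3$. The top cell condition therefore reads $M^2\cong M\times_{M^2}M^3$ for $n=2$ and $X(\bDelta^n)\cong X(\partial\bDelta^n)$ for $n\geq3$. Both hold, and the cases $n\leq1$ are trivial. But $X([3])$ is the set of associative triples in $M$, so the globular condition fails.
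\end{proof}

\appendix

\section{Chain models of cylinders}

Write $0,1,\iota$ for the basis of $\bD^1$, and $\epsilon$ for the augmentation, extended by zero to positive degrees. Then
\[\partial(g\otimes\iota)=\partial g\otimes\iota+(-1)^{|g|}(g\otimes1-g\otimes0),\qquad\partial(Sg)=S\partial g+\epsilon(g)(1-0).\]
The collapse $q:A\boxtimes\bD^1\to SA$ sends $g\otimes\iota$ to $Sg$. It factors through $A\star\bD^0$, in which only the end $A\boxtimes\{1\}$ is collapsed.

\subsection{Contractions and sections}
The following formulas are variants of those used for cubes in \cite{CamDense} and \cite[\S2.7]{GH}.

\begin{lemma}\label{contraction}
Let $\gamma\in\Theta$ have first object $a$ and last object $b$. There are functors $\gamma\boxtimes\bD^1\to\gamma$ from the constant $a$ to the identity, and from the identity to the constant $b$. The same holds for $\bD^1\boxtimes\gamma$.
\end{lemma}

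\begin{proof}
We need nonnegative maps $h^\pm$ of degree one with
\[\partial h^-g-h^-\partial g=(-1)^{|g|}(g-\epsilon(g)a),\qquad\partial h^+g-h^+\partial g=(-1)^{|g|}(\epsilon(g)b-g).\]
We define them recursively, so that $h^-a=h^+b=0$. On the point they vanish. On $S\gamma$ put
\[h^\pm(Sg)=Sh^\mp g,\qquad h^-(0)=h^+(1)=0,\qquad h^-(1)=Sb,\qquad h^+(0)=Sa.\]
On $\alpha\vee\beta$ with wedge point $m$, let $h^-$ be $h_\alpha^-$ on $\alpha$ and $h_\beta^-+\epsilon(-)h^-_\alpha m$ on $\beta$. Let $h^+$ be $h_\beta^+$ on $\beta$ and $h_\alpha^++\epsilon(-)h_\beta^+m$ on $\alpha$. The equations follow by substitution. The last assertion follows from $\bD^1\boxtimes\gamma\cong(\gamma^\co\boxtimes\bD^1)^\co$, where $\co$ reverses the cells of even dimension.
\end{proof}

\begin{lemma}\label{sections}
Let $\gamma\in\Theta$.
\begin{enumerate}[\normalfont(1)]
\item The collapse $q$ has a section $s_\gamma:S\gamma\to\gamma\boxtimes\bD^1$ given by $0\mapsto a\otimes0$, $1\mapsto b\otimes1$ and
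\[Sg\mapsto h^-g\otimes0+g\otimes\iota+h^+g\otimes1.\]
\item For $j\geq0$ there are maps $S^j(\gamma\boxtimes\bD^1)\to S^j\gamma\boxtimes\bD^1$ over $S^{j+1}\gamma$, natural in $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the equations for $h^\pm$. For (2), iterate the chain map given by $0\mapsto0\otimes0$, $1\mapsto1\otimes1$, $S(g\otimes\iota)\mapsto Sg\otimes\iota$ and
\[S(g\otimes0)\mapsto Sg\otimes1+\epsilon(g)\,0\otimes\iota,\qquad S(g\otimes1)\mapsto Sg\otimes0+\epsilon(g)\,1\otimes\iota.\qedhere\]
\end{proof}

\subsection{Decomposing a cylinder}
The next lemma plays the role of the folding operations of \cite{ABS}. Its proof adapts Steiner's decomposition of cells \cite[\S5]{SteinerChain}.

\begin{lemma}\label{generation}
Let $A=\nu M$ be a Steiner $\infty$-category, and let $A^\Gamma$ be the strict $\infty$-category $\theta\mapsto\Map(\Gamma\theta,A)$. For $k\geq1$, every $k$-cell of $A^\Gamma$ is a composite of cells of lower dimension and of $k$-cells $\Gamma\bD^k\to A$ that factor through an object of $\Theta$.
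\end{lemma}

\begin{proof}
First let $\Gamma$ be the cylinder. Recording the images of $g\otimes0$, $g\otimes\iota$ and $g\otimes1$ identifies $A^\Gamma$ with $\nu M'$. Here $M'_l=M_l\oplus M_{l+1}\oplus M_l$ for $l\geq1$, the group $M'_0$ consists of the triples $(x,z,y)$ with $\partial z=y-x$, and
\[\partial(x,z,y)=(\partial x,\ \partial z+(-1)^l(x-y),\ \partial y).\]
Positivity is componentwise. Order the three components as $x,z,y$ in even degrees and as $y,z,x$ in odd degrees. The formula for $\partial$ gives the following.
\begin{itemize}
\item[$(*)$] Let $c=c'+c''+c'''$ be the ordered components of a nonnegative chain. If $u$ and $u+\partial c$ are nonnegative, then so are $u+\partial c'$ and $u+\partial(c'+c'')$.
\end{itemize}

For $t\in\{x,z,y\}$, call a cell $\xi$ \emph{$t$-pure in degree $l$} if one of the entries $\xi_l^\pm$ has only a $t$-component. By $(*)$, a $k$-cell is a $\#_{k-1}$-composite of three cells that are pure in degree $k$.

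Let $1\leq l<k$, and suppose that $\xi$ is $t$-pure in the degrees above $l$. Then $\xi_l^+-\xi_l^-$ is the boundary of a chain with only a $t$-component. So its other two components are both nonnegative or both nonpositive. Let $c$ be the entry $\xi_l^\pm$ in which they are smaller. Write $c=c_L+c_t+c_R$, where $c_L$ and $c_R$ collect the components before and after $t$. Define $\zeta$ by
\[\zeta_l^\pm=\xi_l^\pm-c_L-c_R,\qquad\zeta_{l-1}^-=\xi_{l-1}^-+\partial c_L,\qquad\zeta_{l-1}^+=\xi_{l-1}^-+\partial(c_L+c_t),\]
with all other entries as in $\xi$. By $(*)$ this is a cell, and it is $t$-pure in the degrees $\geq l$. We have $\xi=\omega_L\#_{l-1}\zeta\#_{l-1}\omega_R$ for $l$-cells $\omega_L,\omega_R$ with top entries $c_L,c_R$. By downward induction we may assume that $\xi$ is $t$-pure in all positive degrees.

Regard the components of $\xi$ as functions $x,z,y$ on the generators $g_l^\pm$ of $\bD^k$. If $t=z$, then $x$ and $y$ vanish in positive degrees, by downward induction. So $\xi$ factors through $q:\bD^k\boxtimes\bD^1\to\bD^{k+1}$.

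If $t=x$, then $y$ vanishes in positive degrees. So $\delta=z-x\circ h^+$ satisfies $\partial\delta(g)=\delta(\partial g)$ for $|g|\geq1$, and it vanishes in degree $k$. If it vanishes in degree $l+1$, it takes the same value $\delta_l$ on $g_l^-$ and $g_l^+$. The recursion for $h^+$ shows that $h^+$ vanishes on one of these generators, so $\delta_l\geq0$. For $l\geq1$ purity makes $z$ vanish on one of them, so $\delta_l=0$. Thus $z=x\circ h^++\epsilon(-)\delta_0$, where $\delta_0$ is a path from $x(g_0^+)$ to the object $y$. Hence $\xi$ is the composite of $(x,\delta_0):\bD^k\vee\bD^1\to A$ with the functor $\bD^k\boxtimes\bD^1\to\bD^k\vee\bD^1$ given by
\[g\otimes0\mapsto g,\qquad g\otimes\iota\mapsto h^+g+\epsilon(g)\iota,\qquad g\otimes1\mapsto\epsilon(g)\,1,\]
where on the right $\iota$ and $1$ belong to the summand $\bD^1$. The case $t=y$ is symmetric, with $h^-$ and $\bD^1\vee\bD^k$.

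If $\Gamma$ is the cone, then $A^\Gamma$ consists of those cells above for which $y$ vanishes in positive degrees. This property passes to all factors of the decomposition, and the $y$-pure factor has lower dimension. The two functors to $\bD^{k+1}$ and $\bD^k\vee\bD^1$ are constant on $\bD^k\boxtimes\{1\}$, so they factor through $\bD^k\star\bD^0$.
\end{proof}

\end{document}
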